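\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[breaklinks]{hyperref}

\DeclareFontEncoding{OT2}{}{}
\DeclareFontFamily{OT2}{wncyr}{}
\DeclareFontShape{OT2}{wncyr}{m}{n}{<->wncyr10}{}
\DeclareFontSubstitution{OT2}{wncyr}{m}{n}
\newcommand{\Sha}{\mbox{\usefont{OT2}{wncyr}{m}{n}Sh}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
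\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Shafarevich--Tate groups of CM-twists]{Shafarevich--Tate groups of CM-twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve with a rational point of prime order $\ell\geq5$ and good reduction at $\ell$. We prove that there are infinitely many square-free $d<0$ for which $E^d$ has rank zero and $\Sha(E^d)[\ell^\infty]\cong(\ZZ/\ell\ZZ)^2$. No auxiliary non-vanishing hypothesis is needed. At $2$, at $\ell$ and at the bad primes of $E$, these twists are locally isomorphic to a twist with trivial $\ell$-Selmer group, so their Shafarevich--Tate groups are not forced by local conditions. Indivisibility methods, such as those of James--Ono and Beckwith--Ho\`ang, find the smallest group in a family of twists; here we reach the next one. We sum the coefficients of Waldspurger's form over solutions of Nagell's equation $t^2+m=q^\ell$, express the sum in terms of the Frobenius element at $q$, and show that it is not always divisible by $\ell^2$.
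\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve
\[
E:\ y^2=x^3+Ax+B
\]
over $\QQ$, of conductor $N$. Its quadratic twist by a square-free integer $d$ is
\[
E^d:\ dy^2=x^3+Ax+B,
\]
and we speak of a CM-twist when $d<0$. If $L(E^d,1)\neq0$, then $E^d(\QQ)$ and $\Sha(E^d)$ are finite by Kolyvagin's theorem \cite{Kolyvagin}, and the Cassels pairing shows that $\Sha(E^d)\cong T\times T$ for some group $T$. Delaunay's heuristics \cite{Delaunay} suggest that, barring local obstructions, every $\ell$-group of this shape is the $\ell$-primary part of $\Sha(E^d)$ for a positive proportion of $d$. For $\ell=2$ and most $E$ this follows from the work of Smith \cite{Smith}. Recent preprints establish Goldfeld's conjecture over $\QQ$ \cite{OAGoldfeld} and the Birch--Swinnerton-Dyer formula in rank at most one \cite{OABSD}, but these results do not say which groups occur for odd $\ell$.

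For $\ell\geq5$, the known results are of two kinds. The first kind produces twists for which the middle term of
\[
0\longrightarrow E^d(\QQ)/\ell E^d(\QQ)\longrightarrow\Sel_\ell(E^d)\longrightarrow\Sha(E^d)[\ell]\longrightarrow0
\]
vanishes. Such theorems are due to Ono and Skinner \cite{OnoSkinner}, Kohnen and Ono \cite{KohnenOno}, and James and Ono \cite{JamesOno}. Beckwith and Ho\`ang \cite{BH} treat curves with a point of order $\ell$ over totally real Galois fields, subject to a condition that can be checked by computation. All of these arguments look for Fourier coefficients that are nonzero modulo $\ell$. They therefore see only the least valuation that occurs in a family.

The second kind produces elements of order $\ell$. When $E$ has a rational point of order $\ell$, Frey \cite{Frey} related $\Sel_\ell(E^d)$ to the class group of $\QQ(\sqrt d)$. Under further hypotheses on $E$, Balog and Ono \cite{BalogOno} used this to find $\gg X^{1/2+1/(2\ell)}/\log^2X$ twists of rank zero with $|d|<X$ and $\Sha(E^d)[\ell]\neq0$. An imbalance between the Tamagawa numbers of isogenous curves can also force such elements; see \cite{Fisher,BKLS}. These constructions give no upper bound for the $\ell$-primary part.

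In this paper we determine the $\ell$-primary part for infinitely many twists at which it is larger than the minimum. The general result is Theorem~\ref{thm:main}. Its main consequence is the following.

\begin{theorem}\label{thm:intro}
Let $E/\QQ$ be an elliptic curve with a rational point $P$ of prime order $\ell\geq5$ and with good reduction at $\ell$, and put $E'=E/\langle P\rangle$. There are infinitely many square-free $d<0$ such that $E^d(\QQ)$ is finite and
\[
\Sha(E^d)[\ell^\infty]\cong\Sha(E'^d)[\ell^\infty]\cong(\ZZ/\ell\ZZ)^2 .
\]
Moreover, there is a $d_0<0$ with $\Sel_\ell(E^{d_0})=\Sel_\ell(E'^{d_0})=0$ such that these $d$ can be taken in $d_0\QQ_v^{\times2}$ for every prime $v\mid2\ell N$.
\end{theorem}

By Mazur's theorem \cite{Mazur}, $\ell$ is $5$ or $7$.

\begin{example}\label{ex:intro}
The curve
\[
E:\ y^2+xy+y=x^3-x^2-3x+3
\]
of conductor $26$ has infinitely many twists of rank zero with $d<0$, $d\equiv5\pmod8$, $\leg d7=\leg d{13}=1$ and $\Sha(E^d)[7^\infty]\cong(\ZZ/7\ZZ)^2$. See \S\ref{sec:example}.
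\end{example}

There are three steps in the proof.

The lower bound comes from Nagell's equation $t^2+m=q^\ell$ \cite{Nagell}. When $q$ is a prime not dividing $2t$, the element $t+\sqrt{-m}$ generates the $\ell$-th power of an ideal. Under suitable congruences it gives a nonzero Selmer class for the twist by $-m$.

The upper bound is the main new step. Let $c(m)$ be the coefficients of Waldspurger's form of weight $3/2$. As in \cite{OnoSkinner}, we multiply by a theta series to bring Galois representations into play. A weighted sum of the $c(q^\ell-t^2)$ over $q\nmid t$ then equals
\begin{equation}\label{eq:intro}
\lambda\bigl(\tr\rho(\Frob_q)^\ell\bigr)+\#E(\FF_q)\cdot\lambda\bigl(T_q+T_{q^3}+\dots+T_{q^{\ell-2}}\bigr),
\end{equation}
where $\lambda$ is a linear form on a Hecke algebra of weight $2$ and $\rho$ is the representation attached to that algebra. Modulo $\ell^2$, the first term depends only on $\rho\bmod\ell$, while the second also involves $E[\ell^2]$. A variant of the good dihedral primes of Khare and Wintenberger \cite{KW} makes these two representations independent over $\QQ(\mu_\ell)$. We deduce that \eqref{eq:intro} is not always divisible by $\ell^2$.

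Finally, we need the twist $d_0$, and hence one class number prime to $\ell$ with prescribed local behaviour. Following Hartung \cite{Hartung}, Horie \cite{Horie} and Wiles \cite{Wiles}, we obtain it from a trace formula. The theorem of \cite{Wiles} excludes some of the conditions we need, in particular those at $2$. We avoid these restrictions by using the newforms without congruences constructed by Ramakrishna \cite{Ramakrishna} and Khare \cite{Khare}.

Theorem~\ref{thm:intro} remains far from the conjectured distribution. It reaches only the first nontrivial group, it gives no count of the twists, and we prove it only over $\QQ$.

Section~\ref{sec:modular} contains the upper bound. The lower bound and the construction of $d_0$ are in Section~\ref{sec:elliptic}. They are combined in Section~\ref{sec:main}, and Section~\ref{sec:example} treats Example~\ref{ex:intro}.

\section{Modular forms}\label{sec:modular}

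\subsection{Background}\label{ss:background}
From now on, $E/\QQ$ has a rational point $P$ of order $\ell\in\{5,7\}$. Good reduction at $\ell$ is assumed only where stated. We put $a_q=q+1-\#E(\FF_q)$, and write $\rho_E:G_\QQ\to\GL_2(\ZZ_\ell)$ for the action on the Tate module and $\omega$ for the cyclotomic character modulo $\ell$. Thus $E[\ell]$ has composition factors $1$ and $\omega$. We fix an isomorphism $\mathbb C\cong\overline{\QQ}_\ell$, normalize the valuation by $\ord_\ell(\ell)=1$, and put $e(z)=e^{2\pi iz}$.

Let $S$ be a finite set of primes containing those that divide $2\ell N$. Let $d_0=-n_0$ be a negative square-free integer such that
\begin{equation}\label{eq:d0}
L(E^{d_0},1)\neq0\quad\text{and}\quad d_0\text{ has a prime factor outside }S .
\end{equation}
Let $\cF$ be the set of square-free $d<0$ with $d/d_0\in\QQ_v^{\times2}$ for all $v\in S$. For $d\in\cF$ put
\[
\cL(d)=\frac{L(E^d,1)\sqrt{|d|}}{L(E^{d_0},1)\sqrt{|d_0|}}\in\QQ .
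\]
Forms of half-integral weight are taken in the sense of Shimura \cite{Shimura}. Fourier coefficients at non-integers are zero.

\begin{theorem}[Waldspurger]\label{thm:wald}
There are an integer $M$, divisible by $4\ell^2$ and with set of prime factors $S$, an even character $\chi$ modulo $M$, and a cusp form $g=\sum c(n)e(nz)\in S_{3/2}(\Gamma_0(M),\chi)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $c(n_0)=1$.
\item For every prime $q\notin S$ and every $n\geq1$,
\[
c(q^2n)=\chi(q)\Bigl(a_q-\leg{-n}{q}\Bigr)c(n)-\chi(q)^2\,q\,c(n/q^2).
\]
\item For every $d\in\cF$, the number $c(|d|)^2$ is $\cL(d)$ times a root of unity.
\end{enumerate}
\end{theorem}

We recall how this classical statement is obtained. Since $L(E^{d_0},1)\neq0$, the theta lift of the automorphic representation of $E^{d_0}$, taken with respect to the additive character $e(n_0x)$, is cuspidal and has a nonzero $n_0$-th Fourier coefficient; see \cite{Wald80} and \cite[\S3]{BM}. It is holomorphic of weight $3/2$ and unramified outside $S$. Take the lowest weight vector at infinity and the spherical vectors outside $S$. At $v\in S$ take a vector, fixed by the integral upper unipotent matrices, on which the Whittaker functional is nonzero. One character component of the resulting form satisfies (a) after scaling. Its Shimura lift is the twist by $\chi$ of the newform of $E$, which gives (b). Assertion (c) is \cite[Corollaire~2]{Wald81}.

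\subsection{Twisting operators}
Let $k$ be odd and let $h=\sum b(m)e(mz)$ have weight $k/2$, level $L_0$ and character $\psi$. For a residue class $a$ modulo $D$, put
\[
h_{a,D}(z)=\sum_{m\equiv a\ (D)}b(m)e(mz)=\frac1D\sum_{u\bmod D}e(-au/D)\,h(z+u/D).
\]
If $\gamma\in\Gamma_0(L_0D^2)$ has lower right entry $\delta$, then $h(z+u/D)|\gamma=\psi(\delta)h(z+\delta^2u/D)$; see the proof of \cite[Lemma~3.6]{Shimura}, or \cite[\S2]{BH}. Hence
\begin{equation}\label{eq:twist}
h_{a,D}|\gamma=\psi(\delta)\,h_{a\delta^{-2},D}.
\end{equation}

For a prime modulus we need more. Given $a\in\FF_p^\times$, let $\cW_a$ be the space of even functions on $\FF_p$, with the Weil representation of $\SL_2(\FF_p)$ attached to the form $ax^2$. We write it as a right action, in which $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ acts as multiplication by $e(ax^2/p)$. The indicator function of a set $X$ is denoted by $\mathbf 1_X$.

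\begin{lemma}\label{lem:weil}
Let $h$ have weight $k/2$ on $\Gamma=\Gamma_1(L_0)$, where $4\mid L_0$. Let $p\equiv1\pmod4$ be a prime not dividing $L_0$, and let $a\in\FF_p^\times$. There is a $\Gamma$-equivariant linear map from $\cW_a$ to the holomorphic functions on the upper half-plane, with the action of weight $k/2$, which sends $\mathbf 1_{\{\pm x\}}$ to $h_{ax^2,p}(z/p)$ for every $x\neq0$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ have bottom row $(c,\delta)$ and upper right entry divisible by $p$. Then $(\gamma z)/p=\gamma'(z/p)$, where $\gamma'\in\Gamma$ has bottom row $(cp,\delta)$. The theta multipliers of $\gamma$ and $\gamma'$ differ by $\leg p\delta=\leg\delta p$. So $h(z/p)$ is fixed by $\Gamma\cap\Gamma(p)$, and the lower triangular subgroup $B$ of $\SL_2(\FF_p)=\Gamma/(\Gamma\cap\Gamma(p))$ acts on it by the quadratic character.

The representation induced from this character is $\cW_a\oplus\cW_{a'}$, where $a'/a$ is a non-residue. In each summand, the vectors on which $B$ acts by this character are the constant functions. Hence there is an equivariant map on $\cW_a\oplus\cW_{a'}$ sending $(1,1)$ to $h(z/p)$. Now project onto the eigenspace of $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ with eigenvalue $e(ax^2/p)$.
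\end{proof}

\subsection{A cusp form of weight two}\label{ss:G}
Let $\cN$ be the set of $n\geq1$ with $n/n_0\in\ZZ_v^{\times2}$ for all $v\in S$, and put
\[
f(z)=\sum_{n\in\cN}c(n)e(M^2nz)=\sum_m c_1(m)e(mz),
\qquad
\theta(z)=\sum_{t\in\ZZ}\bar\chi(t)e(t^2z).
\]
The set $\cN$ is a union of classes modulo $M^2$ and is stable under squares of units. By \eqref{eq:twist}, $f$ has weight $3/2$, level $M^7$ and character $\chi$. Its coefficients again satisfy Theorem~\ref{thm:wald}(b). The series $\theta$ has weight $1/2$, level dividing $M^7$ and character $\bar\chi$.

We modify the product $\theta f$ at two auxiliary primes. The first will make our Selmer classes nonzero, and the second will make the Galois images large.

\emph{The prime $r$.} For an imaginary quadratic field $K$, let
\[
V_K=\{\alpha\in K^\times:\ (\alpha)\text{ is the $\ell$-th power of an ideal}\}/K^{\times\ell}.
\]
Since $\ell\geq5$, this group is isomorphic to $\Cl(K)[\ell]$. Fix a finite set $\Sigma$ of imaginary quadratic fields, which are to be avoided. Choose a prime $r\nmid Mn_0$ that splits completely in $\QQ(\mu_\ell,\sqrt{d_0})$ and in $K(\mu_\ell,V_K^{1/\ell})$ for every $K\in\Sigma$. As $r\equiv1\pmod\ell$, there is $s\in\FF_r\setminus\{0,\pm1\}$ such that
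\begin{equation}\label{eq:s}
(1+s)/(1-s)\notin\FF_r^{\times\ell}.
\end{equation}
Let $w_r=\mathbf 1_{\{-s^2\}}$, a function on $\FF_r$. Put $m_0=M^2n_0$. Since $-m_0$ is a nonzero square modulo $r$, there is $t_0>0$ prime to $Mr$ with $m_0\equiv-s^2t_0^2\pmod r$. Put $k_0=t_0^2+m_0$.

\emph{The prime $p$.} By \eqref{eq:d0}, $n_0$ has a prime factor not dividing $Mr$. We can therefore choose a prime $p$ with
\begin{equation}\label{eq:p}
p\equiv1\pmod{8Mr},\qquad\leg{n_0}{p}=-1,\qquad p>500k_0 .
\end{equation}
Let $Z\subset\FF_{p^2}^\times$ be the subgroup of norm one, which is cyclic of order $p+1$. To a non-residue $x\in\FF_p$ attach the pair
\[
\kappa(x)=\Bigl\{\frac{1+\sqrt{-x}}{1-\sqrt{-x}},\ \frac{1-\sqrt{-x}}{1+\sqrt{-x}}\Bigr\}.
\]
These pairs partition $Z\setminus\{\pm1\}$. Let $u_0\in\kappa(m_0/t_0^2)$. The coset $u_0Z^{120}$ has more than $4k_0$ elements. So it contains an element $u_1\neq\pm1$ lying in none of the pairs $\kappa(k_0/t^2-1)$ with $0<t^2\leq k_0$. Define a function on $Z$ by
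\[
w=\mathbf 1_{\{u_0,u_0^{-1}\}}-\mathbf 1_{\{u_1,u_1^{-1}\}}.
\]
Its sum over each coset of $Z^{120}$ is zero, so
\begin{equation}\label{eq:w}
w\text{ is a linear combination of characters }\nu\text{ with }\nu^{120}\neq1 .
\end{equation}
For a non-residue $x\in\FF_p$, let $w_p(x)$ be the value of $w$ on $\kappa(x)$. Put $w_p(x)=0$ for all other $x$.

For integers $t$ and $m$, set
\[
C(t,m)=\bar\chi(t)\,w_r(m/t^2)\,w_p(m/t^2)\,c_1(m)
\]
if $(t,Mrp)=1$ and $m>0$, and set $C(t,m)=0$ otherwise. Finally, put
\[
G(z)=\sum_{t,m}C(t,m)\,e\bigl((t^2+m)z\bigr),\qquad L=M^7r^2p^2 .
\]

\begin{lemma}\label{lem:G}
The form $G$ lies in $S_2(\Gamma_0(L))$. The integer $k_0$ is prime to $L$, and the $k_0$-th coefficient of $G$ is $2\bar\chi(t_0)$.
\end{lemma}

\begin{proof}
We have
\[
G=\sum_{a,b}w_r(b/a)\,w_p(b/a)\,\theta_{a,rp}\,f_{b,rp},
\]
where $a$ and $b$ run over the units modulo $rp$. By \eqref{eq:twist}, an element of $\Gamma_0(L)$ multiplies $a$ and $b$ by the same unit, and the characters $\bar\chi$ and $\chi$ cancel. This proves the first assertion.

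The second follows from $k_0\equiv t_0^2\pmod M$, $k_0\equiv(1-s^2)t_0^2\pmod r$ and $k_0<p$. Distinct values of $t^2$ in $(0,k_0]$ give distinct classes $k_0/t^2-1$ modulo $p$. By the choice of $u_1$, only $t=\pm t_0$ contribute to the $k_0$-th coefficient, and each contributes $\bar\chi(t_0)c(n_0)=\bar\chi(t_0)$.
\end{proof}

Decompose $G$ into eigenforms for the operators $T_n$ with $(n,L)=1$. Let $\TT_\ZZ$ be the ring generated by these operators on the span of the components, and put $\TT=\TT_\ZZ\otimes\ZZ_\ell$. For a maximal ideal $\mathfrak m$ of $\TT$, let $\bar\rho_{\mathfrak m}:G_\QQ\to\GL_2(\overline{\FF}_\ell)$ be the associated semisimple representation. Its determinant is $\omega$. Put $H=\ker\omega$.

\begin{lemma}\label{lem:image}
For every $\mathfrak m$ there is a finite field $k$ of characteristic $\ell$ such that, after conjugation, $\bar\rho_{\mathfrak m}(H)$ contains $\SL_2(k)$ with index at most $2$.
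\end{lemma}

\begin{proof}
Fix a non-residue $\epsilon\in\FF_p$, and identify $(x,y)\in\FF_p^2$ with $\beta=x+y\sqrt{-\epsilon}\in\FF_{p^2}$. Then $\cW_1\otimes\cW_\epsilon$ is a subrepresentation of the Weil representation attached to the norm form. Put $\phi(\beta)=w(\beta/\bar\beta)$ and $\phi(0)=0$. This function is even in each of $x$ and $y$, vanishes when $xy=0$, and otherwise equals $w_p(\epsilon y^2/x^2)$.

For each nonzero square $a\in\FF_r$, apply Lemma~\ref{lem:weil} on $\Gamma=\Gamma_1(M^7r^2)$ to $\theta_{a,r}$ with $\cW_1$ and to $f_{-s^2a,r}$ with $\cW_\epsilon$. Multiply the two maps and sum over $a$. The result is a $\Gamma$-equivariant map on $\cW_1\otimes\cW_\epsilon$ which sends $\phi$ to $G(z/p)$.

The group $Z$ acts on $\FF_{p^2}$ by multiplication and commutes with the Weil representation. If $\xi$ is a character of $Z$ with $\xi^2\neq1$, its eigenspace is the irreducible cuspidal representation $\pi_\xi$ of $\SL_2(\FF_p)$ \cite[\S4.1]{Bump}. The function $\nu(\beta/\bar\beta)$ lies in the eigenspace of $\nu^2$. By \eqref{eq:w}, $G(z/p)$ therefore generates a sum of representations $\pi_\xi$ with $\xi^{60}\neq1$.

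It follows that every newform occurring in $G$ is supercuspidal of depth zero at $p$, attached to a character $\tilde\xi$ of $\FF_{p^2}^\times$ which extends such a $\xi$. The same holds for its Galois conjugates. By local--global compatibility \cite{Carayol86}, inertia at $p$ acts in its $\ell$-adic representation through $\tilde\xi\oplus\tilde\xi^p$, and Frobenius exchanges the two lines. The ratio $\tilde\xi^{p-1}$ has the same order as $\xi$. This order is at least $7$, and it is prime to $\ell$ because $p+1\equiv2\pmod\ell$. Hence $\bar\rho_{\mathfrak m}$ is irreducible on a decomposition group at $p$, and the projective image of inertia is cyclic of order at least $7$.

The projective image of $\bar\rho_{\mathfrak m}$ is thus not $A_4$, $S_4$ or $A_5$. Suppose that it is dihedral. Inertia at $p$ maps into the cyclic subgroup of index two, so $\bar\rho_{\mathfrak m}$ is induced from a quadratic field unramified outside $Mr$. By \eqref{eq:p}, $p$ splits in this field, which contradicts irreducibility at $p$. By Dickson's classification, the projective image is conjugate to $\mathrm{PSL}_2(k)$ or $\mathrm{PGL}_2(k)$. The lemma follows, since $H$ contains the commutator subgroup and $\det\bar\rho_{\mathfrak m}$ is trivial on $H$.
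\end{proof}

As all the $\bar\rho_{\mathfrak m}$ are irreducible, Carayol's theorem \cite{Carayol94} gives a continuous representation
\[
\rho:G_\QQ\longrightarrow\GL_2(\TT),
\]
unramified outside $L$, with $\tr\rho(\Frob_q)=T_q$ and $\det\rho(\Frob_q)=q$. Let $\lambda:\TT\to\overline{\QQ}_\ell$ be the $\ZZ_\ell$-linear map that sends $T\in\TT_\ZZ$ to the first coefficient of $G|T$. For $(n,L)=1$, the $n$-th coefficient of $G$ is $\lambda(T_n)$.

\subsection{Primitive sums}
For $\sigma\in G_\QQ$ put
\begin{gather*}
\eta(\sigma)=\det\bigl(1-\rho_E(\sigma)\bigr),\qquad
Y(\sigma)=\sum_{\substack{1\leq j\leq\ell-2\\ j\text{ odd}}}\tr\Sym^j\rho(\sigma),\\
\Phi(\sigma)=\tr\rho(\sigma^\ell)+\eta(\sigma)Y(\sigma)\in\TT .
\end{gather*}
Note that $\eta(\sigma)\in\ell\ZZ_\ell$, because $\sigma$ fixes $P$.

\begin{lemma}\label{lem:primitive}
For every prime $q\nmid L$,
\[
\sum_{q\nmid t}C(t,q^\ell-t^2)=\lambda\bigl(\Phi(\Frob_q)\bigr).
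\]
\end{lemma}

\begin{proof}
For odd $j\geq1$ put
\[
B_j=\sum_tC(t,q^j-t^2)=\lambda(T_{q^j}),\qquad B_j^*=\sum_{q\nmid t}C(t,q^j-t^2),
\]
and let both be zero for $j<0$. Since $C(0,m)=0$, we have $B_1^*=B_1$.

Let $j\geq3$ and $t^2+m=q^{j-2}$. Then $-m\equiv t^2\pmod q$. The weights $w_r$ and $w_p$ depend only on $m/t^2$, so Theorem~\ref{thm:wald}(b) gives
\[
C(qt,q^2m)=
\begin{cases}
(a_q-1)\,C(t,m)&\text{if }q\nmid t,\\
a_q\,C(t,m)-q\,C(t/q,m/q^2)&\text{if }q\mid t\text{ and }j\geq5.
\end{cases}
\]
If $q\mid t$ and $j=3$, then $t=0$ or $m<0$, and both $C(qt,q^2m)$ and $C(t,m)$ vanish. Summing over $t$, we obtain
\[
B_j-B_j^*=a_qB_{j-2}-B_{j-2}^*-qB_{j-4}.
\]
Thus $B_j^*-B_{j-2}^*=B_j-a_qB_{j-2}+qB_{j-4}$ for every odd $j\geq1$. Adding these identities for $j\leq\ell$ gives
\[
B_\ell^*=B_\ell-qB_{\ell-2}+(1-a_q+q)(B_1+B_3+\dots+B_{\ell-2}).
\]
To finish, use $T_{q^j}=\tr\Sym^j\rho(\Frob_q)$, $T_{q^\ell}-qT_{q^{\ell-2}}=\tr\rho(\Frob_q^\ell)$ and $1-a_q+q=\eta(\Frob_q)$.
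\end{proof}

\subsection{Non-vanishing modulo \texorpdfstring{$\ell^2$}{l squared}}
Put $R=\TT/\ell\TT$, let $\rho_R$ be the reduction of $\rho$, and let $H_R=\ker\rho_R\subset H$. The group $U=\rho_E(H)$ is pro-$\ell$, since $H$ acts unipotently on $E[\ell]$.

\begin{lemma}\label{lem:independent}
We have $\rho_E(H_R)=U$.
\end{lemma}

\begin{proof}
The group $U/\rho_E(H_R)$ is an $\ell$-group and a quotient of $\rho_R(H)$. It is therefore enough to show that $\rho_R(H)\subset\SL_2(R)$ has no quotient of order $\ell$.

Filter $R$ by its local factors and by the powers of their maximal ideals. This gives a series of normal subgroups of $\rho_R(H)$. As a group with an action of $H$ by conjugation, each successive quotient is either a normal subgroup of some $\bar\rho_{\mathfrak m}(H)$ or a subgroup of a direct sum of copies of $\ad^0\bar\rho_{\mathfrak m}$. By Lemma~\ref{lem:image}, a group of the first kind has no composition factor of order $\ell$. A group of the second kind has no trivial subquotient as an $\FF_\ell[H]$-module, because $\ad^0$ is absolutely irreducible for $\SL_2(\FF_\ell)$. Since $H$ would act trivially on a quotient of order $\ell$, the Jordan--H\"older theorem for groups with operators shows that there is no such quotient.
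\end{proof}

\begin{lemma}\label{lem:eta}
There is at most one $a\in\FF_\ell^\times$ for which $\eta$ is constant modulo $\ell^2$ on the coset $\omega^{-1}(a)$.
\end{lemma}

\begin{proof}
The group $\rho_E(G_\QQ)$ is an extension of $\FF_\ell^\times$ by the pro-$\ell$ group $U$, so the extension splits. In a suitable basis a complement consists of the matrices $D_a=\operatorname{diag}(1,[a])$, where $[a]$ is the Teichm\"uller lift. For $u=(u_{ij})\in U$,
\[
\det(1-D_au)=(1-u_{11})+[a](\det u-u_{22}).
\]
This vanishes at $u=1$. If it is constant modulo $\ell^2$ for two values of $a$, then both terms in parentheses vanish modulo $\ell^2$ for every $u$. In that case $\ell^2\mid\#E(\FF_q)$ for every $q\nmid\ell N$. By a theorem of Katz \cite[Theorem~2]{Katz}, some curve isogenous to $E$ then has a rational torsion group of order divisible by $\ell^2$. This contradicts Mazur's theorem \cite{Mazur}.
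\end{proof}

\begin{theorem}\label{thm:nonvanishing}
There are a prime $q\nmid L$ and integers $t,m$ with
\[
t^2+m=q^\ell,\qquad q\nmid t,\qquad\ord_\ell C(t,m)\leq1 .
\]
\end{theorem}

\begin{proof}
Let $\lambda_0$ be a value of $\lambda$ of least valuation; it exists because $\TT$ is finitely generated over $\ZZ_\ell$. By Lemma~\ref{lem:G}, $\ord_\ell\lambda_0\leq0$. Reducing $\lambda/\lambda_0$ gives a nonzero linear map $\bar\lambda:R\to\overline{\FF}_\ell$.

Suppose that the theorem is false. By Lemma~\ref{lem:primitive} and the Chebotarev density theorem, applied to $\Phi$ modulo $\ell^2$,
\begin{equation}\label{eq:contra}
\ord_\ell\bigl(\lambda(\Phi(\sigma))/\lambda_0\bigr)>1\qquad\text{for all }\sigma\in G_\QQ .
\end{equation}
Let $\tau\in H_R$. Then $\rho(\sigma\tau)=\rho(\sigma)+\ell X$ for some $X\in M_2(\TT)$, and
\[
\tr\bigl((\rho(\sigma)+\ell X)^\ell\bigr)
\equiv\tr\rho(\sigma^\ell)+\ell\cdot\ell\tr\bigl(\rho(\sigma)^{\ell-1}X\bigr)
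\equiv\tr\rho(\sigma^\ell)\pmod{\ell^2}.
\]
Also $Y(\sigma\tau)\equiv Y(\sigma)\pmod\ell$, and $\ell$ divides $\eta$. Hence
\[
\Phi(\sigma\tau)-\Phi(\sigma)\equiv\bigl(\eta(\sigma\tau)-\eta(\sigma)\bigr)Y(\sigma)\pmod{\ell^2}.
\]
By Lemmas~\ref{lem:independent} and~\ref{lem:eta}, there is $a\in\FF_\ell^\times$ with the following property: whenever $\omega(\sigma)\neq a$, some $\tau\in H_R$ has $\ord_\ell(\eta(\sigma\tau)-\eta(\sigma))=1$. For such $\sigma$, \eqref{eq:contra} gives $\bar\lambda(Y(\sigma))=0$. Therefore
\begin{equation}\label{eq:relation}
\sum_{\substack{1\leq j\leq\ell-2\\ j\text{ odd}}}
\bar\lambda\Bigl(\tr(\omega\otimes\Sym^j\rho_R)(\sigma)-a\tr\Sym^j\rho_R(\sigma)\Bigr)=0
\end{equation}
for all $\sigma\in G_\QQ$. By linearity, \eqref{eq:relation} holds for all $\sigma$ in the group algebra $\Lambda=\FF_\ell[G_\QQ/H_R]$.

We now isolate one term. Over $\overline{\FF}_\ell$, the composition factors of $\rho_R$ have dimension $2$ and determinant $\omega$. Those of $\omega\otimes\rho_R$ have determinant $\omega^3\neq\omega$. For $3\leq j\leq\ell-2$, those of $\Sym^j\rho_R$ and $\omega\otimes\Sym^j\rho_R$ have dimension $j+1\geq4$, by Lemma~\ref{lem:image} and the irreducibility of $\Sym^j$ for $\SL_2(\FF_\ell)$. So $\rho_R$ has no composition factor in common with the sum of the other representations in \eqref{eq:relation}, and the two annihilators in $\Lambda$ are comaximal. Choose $\iota\in\Lambda$ acting as the identity in $\rho_R$ and as zero in all the others. Evaluating \eqref{eq:relation} at $\sigma\iota$ gives
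\[
\bar\lambda\bigl(\tr\rho_R(\sigma)\bigr)=0\qquad\text{for all }\sigma\in G_\QQ .
\]
The $\FF_\ell$-span of these traces contains $2$ and every $T_q$. It is closed under multiplication, because
\[
\tr\rho_R(\sigma)\tr\rho_R(\sigma')=\tr\rho_R(\sigma\sigma')+\omega(\sigma')\tr\rho_R(\sigma\sigma'^{-1}).
\]
It is therefore all of $R$. Thus $\bar\lambda=0$, a contradiction.
\end{proof}

\section{Elliptic curves}\label{sec:elliptic}

\subsection{Background}
Put $E'=E/\langle P\rangle$. Let $d<0$ be square-free and let $\chi_d$ be the character of $\QQ(\sqrt d)$. The isogeny $E^d\to E'^d$ has kernel $\FF_\ell(\chi_d)$, and its dual has kernel $\mu_\ell(\chi_d)$. Neither module is trivial, so $E^d(\QQ)$ and $E'^d(\QQ)$ contain no point of order $\ell$. We write $\Omega$ for the real period and $c_v$ for the Tamagawa numbers.

\begin{theorem}[Kato, Greenberg--Vatsal]\label{thm:bsd}
Let $d<0$ with $\ell\nmid Nd$, and let $J$ be $E^d$ or $E'^d$. If $\Sel_{\ell^\infty}(J)$ is finite, then $L(J,1)\neq0$ and
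\[
\ord_\ell\frac{L(J,1)}{\Omega(J)}=\ord_\ell\Bigl(\#\Sha(J)\prod_vc_v(J)\Bigr).
\]
\end{theorem}

Indeed, $J$ has good ordinary reduction at $\ell$. It has an $\ell$-isogeny whose kernel is either odd and unramified at $\ell$, or even and ramified at $\ell$. The cyclotomic main conjecture for such a curve is proved in \cite[Theorem~1.3]{GV}, using \cite{Kato}. The statement above is its value at the trivial character, by \cite[Theorem~4.1]{Greenberg}.

\begin{lemma}\label{lem:ratio}
In the notation of \S\ref{ss:background}, suppose that $\ell\nmid Nd_0$. Let $d\in\cF$ satisfy $L(E^d,1)\neq0$, and let $J$ be $E$ or $E'$. Then
\[
\ord_\ell\#\Sha(J^d)=\ord_\ell\#\Sha(J^{d_0})+\ord_\ell\cL(d).
\]
\end{lemma}

\begin{proof}
As $\ell\in S$, we have $\ell\nmid d$. By Kolyvagin's theorem, Theorem~\ref{thm:bsd} applies to both twists. Their Tamagawa numbers agree at $v\in S$. At $v\notin S$ the reduction is good or additive, so $c_v\leq4<\ell$. Finally, $\Omega(J^d)\sqrt{|d|}$ and $\Omega(J^{d_0})\sqrt{|d_0|}$ differ by a rational $\ell$-adic unit, since twisting by a unit preserves minimality at $\ell$.
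\end{proof}

\subsection{Selmer classes from Nagell's equation}
We keep the notation of \S\ref{ss:G}.

\begin{lemma}\label{lem:nagell}
Suppose that $t^2+m=q^\ell$, where $q\nmid Lt$ is prime and $C(t,m)\neq0$. Write $K=\QQ(\sqrt{-m})=\QQ(\sqrt d)$ with $d$ square-free. Then $K\notin\Sigma$ and $\Sel_\ell(E'^d)\neq0$.
\end{lemma}

\begin{proof}
The elements $t\pm\sqrt{-m}$ have product $q^\ell$, and they are coprime because $q\nmid2t$. Each therefore generates the $\ell$-th power of an ideal. So
\[
\alpha=\frac{t+\sqrt{-m}}{t-\sqrt{-m}}
\]
defines an element of $V_K$. Since $C(t,m)\neq0$, we have $m\equiv-s^2t^2\not\equiv0\pmod r$. Thus $r$ splits in $K$, and by \eqref{eq:s} $\alpha$ is not an $\ell$-th power at the primes above $r$. In particular $\alpha\notin K^{\times\ell}$. For a field in $\Sigma$, every element of $V_K$ is an $\ell$-th power at those primes. Hence $K\notin\Sigma$.

As $\alpha$ has norm one, it gives a nonzero class in
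\[
H^1(\QQ,\mu_\ell(\chi_d))=(K^\times/K^{\times\ell})^-.
\]
This group injects into $H^1(\QQ,E'^d[\ell])$, because the quotient $\FF_\ell(\chi_d)$ has no invariants. We check the local conditions.

Let $v\in S$. Since $M^2\mid m$ and $(t,M)=1$, we have $\alpha\equiv1\pmod M$ at the primes above $v$. As $\ell^2\mid M$, $\alpha$ is an $\ell$-th power there, and the class is locally trivial. If $v\notin S$ and $v\nmid d$, then $v\neq\ell$, the curve $E'^d$ has good reduction, and the class is unramified, as required. If $v\notin S$ and $v\mid d$, then inertia acts on $\mu_\ell(\chi_d)$ through a nontrivial quadratic character, so the local cohomology vanishes. It also vanishes at infinity, since $\ell$ is odd.
\end{proof}

\subsection{Class numbers prime to \texorpdfstring{$\ell$}{l}}
The next lemma is an instance of the results of Ramakrishna \cite{Ramakrishna} and Khare \cite[Theorem~1]{Khare}. We recall the argument so that it is clear that $\ell=5$ is covered.

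\begin{lemma}\label{lem:rigid}
Let $N_1$ be square-free and prime to $\ell$. There are a surjection $\bar\rho:G_\QQ\to\GL_2(\FF_\ell)$, whose prime-to-$\ell$ conductor $N_0$ is square-free and divisible by $N_1$, and a square-free integer $Q$ prime to $\ell N_0$, such that exactly one normalized newform in $S_2(\Gamma_0(N_0Q))$ has residual representation $\bar\rho$.
\end{lemma}

\begin{proof}
The curve $y^2+xy=x^3+u$ has $c_4=1$ and discriminant $-u(1+432u)$, so it is semistable for every integer $u\neq0$. Its $j$-invariant has degree two in $u$. Hence its mod $\ell$ representation over $\QQ(u)$ is surjective. By Hilbert's irreducibility theorem there is an integer $u$ for which the representation $\bar\rho$ is still surjective, the reduction at $\ell$ is good, and $\ord_v(u)=1$ for all $v\mid N_1$. Then $N_1\mid N_0$. By modularity and Ribet's theorem \cite{Ribet}, $\bar\rho$ arises from $S_2(\Gamma_0(N_0))$.

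Let $Q$ be a product of distinct primes $v\nmid\ell N_0$ at which $\bar\rho(\Frob_v)$ is conjugate to $\operatorname{diag}(2,1)$. Consider the deformations of $\bar\rho$ with cyclotomic determinant that are flat at $\ell$, minimally ramified away from $\ell Q$, and at each $v\mid Q$ an extension of the trivial character by the cyclotomic character. Let $X_Q\subset H^1(\QQ,\ad^0\bar\rho)$ be the tangent space of this problem, and let $X_Q^*\subset H^1(\QQ,\ad^0\bar\rho(1))$ be the dual Selmer group. At $v\mid Q$, the space $H^1(\QQ_v,\ad^0\bar\rho)$ is the direct sum of the unramified line and the line given by our local condition. The Greenberg--Wiles formula gives $\dim X_Q=\dim X_Q^*$; see \cite[\S2]{DDT}.

Both $H^1(\GL_2(\FF_\ell),\ad^0)$ and $H^1(\GL_2(\FF_\ell),\ad^0\otimes\det)$ vanish. For the second group, the centre acts nontrivially on the module. For the first, the diagonal torus acts on the first cohomology of the upper unipotent subgroup through the square of a root, which is nontrivial for $\ell\geq5$. The two modules are irreducible and not isomorphic.

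Suppose that $X_Q\neq0$, and choose nonzero $x\in X_Q$ and $y\in X_Q^*$. By the preceding paragraph, $(x,y)$ maps $\ker\bar\rho$ onto $\ad^0\bar\rho\oplus\ad^0\bar\rho(1)$. The Chebotarev theorem then provides a new prime $v$ of the above type at which both $x$ and $y$ are nonzero. By global reciprocity against $y$, every class in $X_{Qv}$ is unramified at $v$, and hence zero at $v$. So $X_{Qv}$ is a subspace of $X_Q$ not containing $x$. After finitely many steps we reach $X_Q=0$.

The deformation ring is now a quotient of $\ZZ_\ell$. Every newform of level $N_0Q$ with residual representation $\bar\rho$ gives a point of this ring, so there is at most one such newform. The level raising theorem of Diamond and Taylor \cite[Theorem~A]{DT} shows that there is at least one.
\end{proof}

\begin{proposition}\label{prop:class}
Let $N^+$ and $N^-$ be coprime square-free integers prime to $\ell$, and suppose that every prime factor of $N^+$ is $\equiv-1\pmod\ell$. Let $S$ be any finite set of primes. There is an imaginary quadratic field $K$ such that:
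\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\ell$ is unramified in $K$ and does not divide $h(K)$;
\item no prime factor of $N^-$ splits in $K$, and no prime factor of $N^+$ is inert;
\item some prime outside $S$ ramifies in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply $N^-$ by a prime, not dividing $\ell N^+N^-$, that splits in every quadratic field unramified outside $S$. Then (iii) follows from (ii). Apply Lemma~\ref{lem:rigid} with $N_1$ equal to $N^+N^-$ times one further prime. This spare prime lets us write $N_0Q=D^+D^-$, where $N^+\mid D^+$, $N^-Q\mid D^-$, and $D^-$ has an odd number of prime factors.

Let $B(q)$ be the Brandt matrices of an Eichler order of level $D^+$ in the definite quaternion algebra of discriminant $D^-$. For a prime $q\nmid\ell N_0Q$, Eichler's trace formula \cite[Chapter~41]{Voight} states that
\begin{equation}\label{eq:eichler}
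\tr B(q)=\sum_{t^2<4q}\ \sum_{\cO}\frac{h(\cO)}{\#\cO^\times}
\prod_{v\mid D^-}\bigl(1-\{\cO/v\}\bigr)\prod_{v\mid D^+}\bigl(1+\{\cO/v\}\bigr).
\end{equation}
Here $\cO$ runs over the quadratic orders containing $\ZZ[x]/(x^2-tx+q)$. If $\cO$ has conductor $n$ in a field $K$ with character $\chi_K$, then $\{\cO/v\}$ is $1$ for $v\mid n$ and $\chi_K(v)$ otherwise, and
\[
\frac{h(\cO)}{\#\cO^\times}=\frac{h(K)}{\#\cO_K^\times}\,n\prod_{v\mid n}\Bigl(1-\frac{\chi_K(v)}v\Bigr).
\]
A term of \eqref{eq:eichler} vanishes if some $v\mid N^-$ splits in $K$. If some $v\mid N^+$ is inert, the term either vanishes or contains the factor $v+1$, which is divisible by $\ell$. If $q$ is a non-residue modulo $\ell$, then $\ell\nmid t^2-4q$, so $\ell$ is unramified in $K$. Suppose that no field satisfies (i) and (ii). It follows that
\[
\tr B(q)\equiv0\pmod\ell\qquad\text{whenever }\leg q\ell=-1 .
\]

By Eichler's theorem, the eigenvalue systems of the $B(q)$ are $1+q$ and those of the $D^-$-new subspace of $S_2(\Gamma_0(N_0Q))$, with the same multiplicities. Let $\Pi$ be the direct sum of the corresponding semisimple representations over $\overline{\FF}_\ell$, and put $\Pi'=\Pi\otimes\omega^{(\ell-1)/2}$. The last congruence says that $\Pi$ and $\Pi'$ have the same trace. Traces of non-isomorphic irreducible representations are linearly independent. So the multiplicities of $\bar\rho$ in $\Pi$ and in $\Pi'$ are congruent modulo $\ell$.

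A newform that contributes $\bar\rho$ to $\Pi$ has level divisible by $N_0$ and by $D^-$, hence equal to $N_0Q$. Thus $\bar\rho$ occurs exactly once in $\Pi$. On inertia at $\ell$, a representation of weight two and level prime to $\ell$ has either the characters $1,\omega$ or the two fundamental characters of level two. For $\ell\geq5$ its twist by $\omega^{(\ell-1)/2}$ has neither form. So $\bar\rho$ does not occur in $\Pi'$, and we have a contradiction.
\end{proof}

\subsection{Work of Frey}
The descent in the following proof is that of \cite{Frey}.

\begin{proposition}\label{prop:d0}
Suppose that $\ell\nmid N$, and let $S$ be a finite set of primes. There is a square-free $d_0<0$, prime to $\ell$ and with a prime factor outside $S$, such that
\[
\Sel_\ell(E^{d_0})=\Sel_\ell(E'^{d_0})=0 .
\]
\end{proposition}

\begin{proof}
Let $v\mid N$. The point $P$ has order $\ell$ on the special fibre of the N\'eron model at $v$. The number of $\FF_v$-points of this fibre is $cv$ with $c\leq4$ in the additive case, and it divides $2(v+1)$ in the nonsplit multiplicative case. So $E$ is semistable, and its nonsplit primes are $\equiv-1\pmod\ell$.

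Let $N^-$ be the product of the split primes and $N^+$ the product of the nonsplit primes. Take $K=\QQ(\sqrt{d_0})$ from Proposition~\ref{prop:class}. By (ii), the curves $E^{d_0}$ and $E'^{d_0}$ have no prime of split multiplicative reduction. Their Tamagawa numbers are therefore prime to $\ell$.

Consider the Selmer groups of $E^{d_0}\to E'^{d_0}$ and of the dual isogeny. At $v\neq\ell$, every local point has a prime-to-$\ell$ multiple in the identity component, which is $\ell$-divisible over $\QQ_v^{\mathrm{ur}}$. Hence Selmer classes are unramified at $v$. At $\ell$ the twists have good reduction. The point $P$ does not reduce to the origin, since the formal group over $\ZZ_\ell$ has no torsion. Over $\cO_K\otimes\ZZ_\ell$, the two kernels therefore extend to the group schemes $\ZZ/\ell\ZZ$ and $\mu_\ell$.

It follows that restriction to $K$ embeds the two Selmer groups in $\Hom(\Cl(K),\ZZ/\ell\ZZ)$ and in $V_K$ respectively. Both groups vanish, since $\ell\nmid h(K)$. Multiplication by $\ell$ on either curve is a composite of the two isogenies, and the result follows.
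\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $E/\QQ$ be an elliptic curve of conductor $N$ with a rational point $P$ of prime order $\ell\geq5$, and put $E'=E/\langle P\rangle$. Let $S$ be a finite set of primes containing those that divide $2\ell N$. Let $d_0<0$ be square-free, with a prime factor outside $S$ and with $L(E^{d_0},1)\neq0$. Then there are infinitely many square-free $d<0$, with $d/d_0\in\QQ_v^{\times2}$ for all $v\in S$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $L(E^d,1)\neq0$ and
\[
\ord_\ell\frac{L(E^d,1)\sqrt{|d|}}{L(E^{d_0},1)\sqrt{|d_0|}}\leq2;
\]
\item $E'^d(\QQ)$ and $\Sha(E'^d)$ are finite, and $\Sha(E'^d)[\ell]\neq0$.
\end{enumerate}
If $\ell\nmid Nd_0$, then these $d$ also satisfy
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,start=3]
\item $\#\Sha(J^d)[\ell^\infty]\leq\ell^2\cdot\#\Sha(J^{d_0})[\ell^\infty]$ for $J=E$ and for $J=E'$.
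\end{enumerate}
\end{theorem}

\subsection{Proof of main result}

\begin{proof}
Let $\Sigma$ be any finite set of imaginary quadratic fields. It suffices to find one $d\in\cF$ with the stated properties and with $\QQ(\sqrt d)\notin\Sigma$.

Carry out the construction of \S\ref{ss:G} for this $\Sigma$, and take $q,t,m$ from Theorem~\ref{thm:nonvanishing}. Since $C(t,m)\neq0$, we can write $m=M^2k^2|d|$, where $d<0$ is square-free and $k^2|d|\in\cN$. As $n_0$ is square-free, $k$ has no prime factor in $S$, and so $d\in\cF$.

The number $C(t,m)$ is a root of unity times $c(k^2|d|)$. By Theorem~\ref{thm:wald}(b), $c(k^2|d|)$ is an algebraic integer times $c(|d|)$. Hence
\[
\ord_\ell c(|d|)\leq\ord_\ell C(t,m)\leq1,
\]
and Theorem~\ref{thm:wald}(c) gives (i).

By Kolyvagin's theorem, $E'^d(\QQ)$ and $\Sha(E'^d)$ are finite. The first group has order prime to $\ell$, so $\Sha(E'^d)[\ell]\cong\Sel_\ell(E'^d)$. By Lemma~\ref{lem:nagell}, this group is nonzero and $\QQ(\sqrt d)\notin\Sigma$. This proves (ii). Assertion (iii) follows from (i) and Lemma~\ref{lem:ratio}.
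\end{proof}

We now deduce Theorem~\ref{thm:intro}. Let $S$ be the set of primes dividing $2\ell N$, and take $d_0$ from Proposition~\ref{prop:d0}. By Theorem~\ref{thm:bsd}, $L(E^{d_0},1)\neq0$, so Theorem~\ref{thm:main} applies. For each of the resulting $d$, Lemma~\ref{lem:ratio} gives
\[
\ord_\ell\#\Sha(E^d)=\ord_\ell\#\Sha(E'^d)=\ord_\ell\cL(d).
\]
This number is at most $2$ by (i) and positive by (ii). Both groups have the form $T\times T$, so both $\ell$-primary parts are isomorphic to $(\ZZ/\ell\ZZ)^2$. \qed

\begin{remark}
By Friedberg and Hoffstein \cite{FH}, every family of CM-twists with prescribed behaviour at $S$ and root number $+1$ contains a $d_0$ as in Theorem~\ref{thm:main}. Thus (i) and (ii) hold in every such family. The hypothesis $\ell\nmid Nd_0$ in (iii) is used only to invoke Theorem~\ref{thm:bsd}. It can be dropped if one uses instead the Birch--Swinnerton-Dyer formula of the preprint \cite{OABSD}, on which nothing else in this paper depends.
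\end{remark}

\section{Example}\label{sec:example}

Let $\ell=7$ and
\[
E:\ y^2+xy+y=x^3-x^2-3x+3 .
\]
This curve has conductor $26$ and minimal discriminant $-2^7\cdot13$, and $P=(1,0)$ has order $7$. Take $S=\{2,7,13\}$.

\emph{Reduction types.} Since $2\not\equiv-1\pmod7$, the reduction at $2$ is split multiplicative. If the reduction at $13$ were split, the special fibre of the N\'eron model would have $12$ points, none of order $7$. So it is nonsplit. In the notation of Proposition~\ref{prop:d0}, $N^-=2$ and $N^+=13$.

\emph{The twist $d_0$.} The field $\QQ(\sqrt{-3})$ has class number one and is ramified only at $3\notin S$. The prime $2$ is inert in it, and $7$ and $13$ split. The proof of Proposition~\ref{prop:d0} therefore applies with $d_0=-3$.

\emph{The family.} The condition $d/d_0\in\QQ_v^{\times2}$ for $v\in S$ reads
\[
d\equiv5\pmod8,\qquad\leg d7=\leg d{13}=1 .
\]
Infinitely many square-free $d<0$ with these properties satisfy
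\[
\operatorname{rank}E^d(\QQ)=0,\qquad\Sha(E^d)[7^\infty]\cong(\ZZ/7\ZZ)^2 .
\]

\end{document}
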